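\documentclass[10pt,peerreview]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{exm}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\theequation{\arabic{section}.\arabic{equation}}
\renewcommand{\thelemma}{\arabic{section}.\arabic{lemma}}
\renewcommand{\theprop}{\arabic{section}.\arabic{prop}}
\renewcommand{\thedfn}{\arabic{section}.\arabic{dfn}}
\renewcommand{\theexm}{\arabic{section}.\arabic{exm}}
\renewcommand{\therem}{\arabic{section}.\arabic{rem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Exact delay-free observers for triangular systems under a single instant of excitation}
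\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonlinear triangular systems whose coupling coefficients depend on the input and the output and may vanish. We construct one finite-dimensional observer, without delay or switching, which returns the exact state as soon as the coefficients have been simultaneously nonzero once, however briefly. The result is global and uses no bounds on the state or the input. The observer starts from a singular state, and regular initial states approximate it with an error proportional to the measurement noise. For piecewise analytic coefficients the excitation condition is necessary for the class. It cannot be replaced by observability alone.
\end{abstract}

\begin{IEEEkeywords}observer design, nonlinear triangular systems, finite-time estimation, Riccati equation.\end{IEEEkeywords}

\section{Introduction}

Many of the known global solutions of the observer design problem rely on a triangular structure of the dynamics. This paper concerns the time-varying systems
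\begin{subequations}\label{sys}
\begin{align}
\dot x_i&=f_i(t,x_1,\ldots,x_i,u)+a_i(t,x_1,u)x_{i+1},\quad i=1,\ldots,n-1,\\
\dot x_n&=f_n(t,x_1,\ldots,x_n,u),\\
y&=x_1,\qquad x\in\R^n,\ u\in\R^p,\ n\ge2,
\end{align}
\end{subequations}
with input $u$ and output $y$. When the coefficients $a_i$ stay away from zero, high-gain designs apply \cite{APA}, \cite{GHO}, \cite{GK}. For constant coefficients, finite-time convergence has been obtained with unbounded gains \cite{HK} and with modulating functions \cite{DBA}, \cite{PCP}. Less is known when the $a_i$ may vanish. The design in \cite{BeT} needs uniform lower bounds for scaled Gramians on short windows. In \cite{BT} the $a_i$ are nonzero almost everywhere, and in \cite{TT} they may vanish on intervals, under growth and structural conditions. Theodosis, Boskos and Tsinias \cite{TBT} removed these conditions. They assume known bounds on the input and on the growth of the state, and a known partition of the time axis, each interval of which contains an instant where all the $a_i$ are nonzero. They estimate a \textit{delayed} state \textit{asymptotically}, by a \textit{switching sequence} of observers whose gains are functionals of the recorded data.

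Our main contribution is to remove the delay, the switching, the bounds, the partition and the recurrence of the excitation, and to replace asymptotic convergence by equality. The observer is an explicit differential equation with $(n+1)(n+2)/2$ states. Its gain comes from a Riccati equation with an extra diagonal term. This term is large enough to absorb every triangular Lipschitz nonlinearity, and small enough to let the solution come down from infinity at one instant of excitation.

Section \ref{sec:main} describes the observer and states the main result (Proposition \ref{main}), together with its robustness (Proposition \ref{robust}) and its sharpness (Proposition \ref{sharp}). Section \ref{sec:prelim} gives three lemmas. From these we derive the main result in Section \ref{sec:proof}, and Section \ref{sec:rest} proves the other two propositions.

\section{Notations, Definitions and Main Result}\label{sec:main}

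\subsection{Notations}
A prime denotes transposition, and $|\cdot|$ is the Euclidean norm or the induced matrix norm. The standard basis of $\R^n$ is $c_1,\ldots,c_n$, and $c:=c_1$. For a symmetric matrix $P$, we write $P>0$ if it is positive definite, and we set
\begin{equation}\label{Pi}
\Pi(P):=\diag\{\pi_1,\ldots,\pi_n\},\qquad \pi_i:=P_{11}+\cdots+P_{ii}.
\end{equation}
For $a=(a_1,\ldots,a_{n-1})$, we denote by $A$ the $n\times n$ matrix with superdiagonal $a$ and all other entries zero, and we put $\gamma:=a_1^2\cdots a_{n-1}^2$. Thus $|A|\le|a|$, and \eqref{sys} reads $\dot x=Ax+f(t,x,u)$, $y=c'x$. Differential equations and inequalities are understood almost everywhere, for locally absolutely continuous functions.

\subsection{Definitions and Main Result}

We assume that the $f_i$ and $a_i$ are continuous and that the $f_i$ are locally Lipschitz in $x$. Precisely, we fix a nondecreasing, locally Lipschitz function $\ell:\R_{\ge0}\to\R_{\ge0}$ such that
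\begin{equation}\label{lip}
|f_i(t,x,u)-f_i(t,z,u)|^2\le\ell(\rho)^2\sum_{j\le i}(x_j-z_j)^2\qquad\text{whenever } t,|u|,|x|,|z|\le\rho .
\end{equation}
Inputs are measurable and locally bounded. A \textit{trajectory} is an input together with a solution of \eqref{sys} on an interval $[t_0,T)$, where $0\le t_0<T\le\infty$. Given the data $(u,y)$, we evaluate $a$, $A$ and $\gamma$ at $(t,y(t),u(t))$, and we define
\begin{equation}\label{tstar}
t^*:=\sup\Bigl\{t\in[t_0,T):\int_{t_0}^t\gamma(s)\,ds=0\Bigr\}.
\end{equation}
Our only hypothesis on the trajectory is the following.

\noindent\textbf{H.} $t^*<T$; that is, all the $a_i$ are nonzero on some common set of times of positive measure.

\noindent For a continuous input, H says that there is \textit{one} instant at which all the $a_i$ are nonzero. Neither this instant nor $t^*$ is known to the observer.

The observer has a state $(S,\zeta,r)$, with $S$ a symmetric $n\times n$ matrix, $\zeta\in\R^n$ and $r\in\R$. It ranges over the cone
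\[
\Z:=\{(0,0,0)\}\cup\Z_+,\qquad \Z_+:=\{(S,\zeta,r):S>0,\ r\ge\zeta'S^{-1}\zeta\}.
\]
On $\Z_+$ we put $\hat x:=S^{-1}\zeta$ and $\Pi:=\Pi(S^{-1})$. At the origin we put $\hat x:=0$ and $\Pi:=0$. The vector $\hat x$ is the estimate. Fix a constant $\lambda_0\ge0$ and consider
\begin{subequations}\label{obs}
\begin{align}
\dot S&=-A'S-SA-\lambda S-S\Pi S+\gamma cc',\label{obsS}\\
\dot\zeta&=-A'\zeta-\lambda\zeta-S\Pi\zeta+Sf(t,\hat x,u)+\gamma cy,\label{obsz}\\
\dot r&=-\lambda r-\zeta'\Pi\zeta+2\zeta'f(t,\hat x,u)+\gamma y^2,\label{obsr}\\
\lambda&:=\lambda_0+n\,\ell(t+|u|+|\hat x|)^2 .\label{lam}
\end{align}
\end{subequations}

\begin{dfn}
A solution of the observer is a locally absolutely continuous map with values in $\Z$ which satisfies \eqref{obs} almost everywhere.
\end{dfn}

The right-hand side of \eqref{obs} uses only the current values of $t$, $u$, $y$ and the observer state. It is locally Lipschitz in the state where $S>0$. There, in the variables $P:=S^{-1}$, $\hat x$ and $q:=r-\zeta'S^{-1}\zeta$, direct differentiation gives the Luenberger form
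\begin{subequations}\label{cov}
\begin{align}
\dot{\hat x}&=A\hat x+f(t,\hat x,u)+\gamma Pc\,(y-\hat x_1),\\
\dot P&=AP+PA'+\lambda P+\Pi(P)-\gamma Pcc'P,\label{covP}\\
\dot q&=-\lambda q+\gamma(y-\hat x_1)^2 .
\end{align}
\end{subequations}
In particular, the constraint $q\ge0$ is preserved. The origin of $\Z$ corresponds to $P=\infty$, that is, to the absence of information. We now state the main result.

\begin{prop}\label{main}
Consider any trajectory of \eqref{sys} on $[t_0,T)$, and start the observer \eqref{obs} from the origin at time $t_0$. Then

\noindent(i) the observer has a solution on $[t_0,T)$;

\noindent(ii) every solution remains at the origin for $t\le t^*$, and satisfies
\begin{equation}\label{exact}
S(t)>0\quad\text{and}\quad\hat x(t)=x(t)\qquad\text{for all }t>t^*\text{ in its domain}.
\end{equation}
In particular, under H the state is recovered exactly, globally and without delay.
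\end{prop}

Thus the estimate is uniquely determined. We do not claim that $S$ is unique.

\begin{exm}
The system
\[
\dot x_1=u_1x_2,\qquad \dot x_2=x_2^2+u_2x_3,\qquad \dot x_3=x_2x_3,\qquad y=x_1
\]
is not forward complete, and we may take $\ell(\rho)=2\rho$. Let $u_1$ and $u_2$ be single pulses, of any size and duration, which overlap on an interval. Then \eqref{obs} returns $x(t)$ from the beginning of the overlap for as long as the solution exists, although the inputs are never active again.
\end{exm}

The next result shows that the singular start is a limit of regular ones, and that the estimate tolerates noise. The observer now receives $y=x_1+w$, with $w$ measurable, and computes $A$ and $\gamma$ from this signal. We call \eqref{sys} \textit{globally Lipschitz} if $\ell$ is constant. In that case $\lambda$ is constant, and the gain depends on the data only through $a$.

\begin{prop}\label{robust}
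In (i) and (ii), let the $a_i$ be locally Lipschitz in $x_1$, uniformly for bounded $(t,u)$. Consider a trajectory satisfying H, let $t^*$ be computed from its noise-free output, and let $t^*<t_1<t_2<T$.

\noindent(i) There are $C,\varepsilon_0>0$ with the following property. Suppose $0<\varepsilon\le\varepsilon_0$ and $|w|\le\varepsilon$. Start the observer from $(\varepsilon^2I,0,0)$ at the first time $s$ at which $\int_{t_0}^s\gamma=\sqrt\varepsilon$. Then $s<t_1$, the solution exists and is unique on $[s,t_2]$, and
\begin{equation}\label{noise}
|\hat x(t)-x(t)|\le C\varepsilon,\qquad t\in[t_1,t_2].
\end{equation}

\noindent(ii) If \eqref{sys} is globally Lipschitz, the observer started from the origin at $t_0$ has a solution on $[t_0,T)$ for all measurable, locally bounded data $(u,y)$. There are $C,\varepsilon_0>0$ such that every such solution satisfies \eqref{noise} when $|w|\le\varepsilon\le\varepsilon_0$.

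\noindent(iii) Let \eqref{sys} be globally Lipschitz, and let $\dot x=Ax+f(t,x,u)+d$ and $y=x_1+w$ on $[t_0,\infty)$, with $d$ and $w$ bounded. Suppose that $a(t,y(t),u(t))$ is uniformly continuous in $t$ and bounded by $B$, and that every interval of length $\tau$ contains an instant with $\gamma\ge\mu>0$. Take $\lambda_0\ge2B+2$. Then from every initial state in $\Z$,
\[
|\hat x(t)-x(t)|\le C\bigl(e^{-(t-t_0)/2}+\sup|d|+\sup|w|\bigr),\qquad t\ge t_0+\tau+2 .
\]
Here $C$ depends only on $n,\lambda,B,\tau,\mu$, the modulus of continuity of $a$ and the initial states.
\end{prop}

\begin{rem}
Without a global Lipschitz condition, no exact reconstruction need be continuous in $y$, so some regularization as in (i) is unavoidable. Consider $\dot x_1=x_2$, $\dot x_2=x_3$, $\dot x_3=-x_2^5$. A nonzero solution of $\ddot\phi=-\phi^5$ is periodic with zero mean, so it has a bounded primitive $\Phi$. The solutions $\bigl(k^{-1}\Phi(k^2t),\,k\phi(k^2t),\,k^3\dot\phi(k^2t)\bigr)$ tend to infinity as $k\to\infty$, while their outputs tend uniformly to zero.
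\end{rem}

One would like three further improvements: a weaker condition than H on the coefficients, an observer that works whenever the output determines the state, and a regular observer that converges from arbitrary initial states. Our last result shows that each of these fails. It uses the following broad notion of a finite-dimensional estimator.

\begin{dfn}\label{est}
A continuous estimator with $N$ states assigns to the data on $[t_0,t]$ a vector $z(t)\in\R^N$, so that the estimate at any time $t'\ge t$ depends only on $t$, $t'$, $z(t)$ and the data on $[t,t']$. We require $z(t)$ to depend continuously on $u$ when $y$ is fixed and $u$ ranges over a finite-dimensional affine space of smooth functions. No regularity of the estimate is required.
\end{dfn}

\begin{prop}\label{sharp}
(i) Let $a$ be a bounded signal on $[t_0,t_1]$ with $a_1\cdots a_{n-1}=0$ almost everywhere.
\begin{itemize}
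\item[(a)] Suppose that $[t_0,t_1]$ splits into finitely many intervals, in the interior of which each $a_i$ is continuous and either identically zero or nowhere zero. Then there is a continuous lower triangular matrix $Q(t)$ such that $\dot x=(A+Q)x$ has a nonzero solution with $x_1\equiv0$.
\item[(b)] Suppose that $a$ is continuous. Then there are measurable signs $\sigma_i(t)\in\{-1,1\}$ such that \eqref{sys}, with $f=0$ and coefficients $\sigma_ia_i$, has a nonzero solution with $x_1\equiv0$.
\end{itemize}

\noindent(ii) For the system
\begin{equation}\label{cex}
\dot x_1=u_1x_2,\qquad\dot x_2=u_2x_3,\qquad\dot x_3=u_3\cos(tx_2),\qquad y=x_1,\qquad t\ge0,
\end{equation}
there is a class of smooth inputs with the following properties. For each of them, the output on $[0,4]$ determines $x(0)$, and neither $u_1$ nor $u_2$ vanishes identically on any interval $(\nu,\nu+1)$, $\nu=4,5,\ldots$. Yet no continuous estimator with finitely many states achieves $\hat x-x\to0$ for all these inputs and all $x(0)\in\{(0,0,\theta):1\le\theta\le2\}$.

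\noindent(iii) Consider $\dot x_1=ux_2$, $\dot x_2=x_2$, $y=x_1$, $t\ge0$. Let $\U_0$ be the set of $C^1$ inputs with $|u|\le1$ which vanish identically on no interval $(\nu-1,\nu)$, $\nu=1,2,\ldots$. Let
\[
\dot z=G(t,z,y,u),\qquad \hat x=\Psi(t,z,y,u),\qquad z\in\R^N,
\]
be forward complete for continuous data, with $G$ and $\Psi$ continuous and $G$ locally Lipschitz in $z$. Then there is no nonempty open set of pairs $(x(0),z(0))$ from which $\hat x-x\to0$ for all $u\in\U_0$.
\end{prop}

By Proposition \ref{main} and part (i)(a), for piecewise analytic coefficient signals H is \textit{necessary and sufficient} for all triangular systems with these coefficients to be observable. For such signals the time $t^*$ in \eqref{exact} cannot be lowered. By part (i)(b), for continuous coefficients H is the weakest sufficient condition on the magnitudes $|a_i(\cdot)|$.

\subsection{Comparison with Previous Works}

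Proposition 2.1 of \cite{TBT} has two hypotheses. The first (H1) asks for $C^1$ inputs and for known functions $\bar u$, $\beta$ with $|u(t)|\le\bar u(t)$ and $|x(t)|\le\beta(t,|x_0|)$. The second (H2) asks for a known sequence $T_\nu\to\infty$ such that each interval $(T_{\nu-1},T_\nu)$ contains an instant where all the $a_i$ are nonzero. The conclusion is that, for each $\tau>0$, a switching sequence of observers estimates $x(t-\tau)$ asymptotically. A single observer suffices if a bound on $|x_0|$ is known.

These hypotheses imply H, and Proposition \ref{main} also yields an observer in the format of \cite{TBT}. Put $\chi(t):=\min\{1,\max\{0,t\int_{t_0}^t\gamma-1\}\}$ and consider
\[
\dot z=\chi(t)\bigl(A\hat x+f(t,\hat x,u)+\hat x-z\bigr).
\]
Since $\chi$ vanishes near $[t_0,t^*]$, the right-hand side is continuous, and it is determined by past data. Since $\chi=1$ for large $t$, the error $z-x$ decays like $e^{-t}$. So the single-observer conclusion of \cite{TBT} holds with no bound on $x_0$, for $\tau=0$ and, after a time shift, for every $\tau>0$. Note also that the system in Proposition \ref{sharp}(iii) satisfies H1 and H2. Hence, even under those hypotheses, a regular finite-dimensional observer cannot converge from an open set of initial states.

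A condition at a single instant, with measurable coefficients, appears in Tsinias and Kitsos \cite{TK}. There $f_1,\ldots,f_{n-1}$ depend only on $(t,y,u)$, and the state is the limit of a sequence of functionals of the recorded data. Under further assumptions they obtain a hybrid observer. The general constructions in \cite{BA} and \cite{YFO} need only distinguishability, but the map that recovers the state depends on the whole past input. Proposition \ref{sharp}(ii) shows that such a dependence cannot in general be replaced by finitely many continuous states.

For \textit{state-affine} systems, exact reconstruction after one interval of excitation is known. See the dead-beat observers in \cite{KJ} and, closest to \eqref{obs}, the recent design \cite{RAO}, which generates a linear relation for the current state from a Riccati equation started at zero. Weights that vanish initially are also the basis of the modulating function method, which is applied to nonlinear systems with constant coefficients in \cite{DBA}. Quadratic functions of the kind propagated by \eqref{obs} go back to minimum-energy and set-membership filtering \cite{BR}, \cite{Mo}, and Riccati equations with an additional positive linear term go back to Wonham \cite{Wo}. The new ingredient here is the choice \eqref{Pi}, together with the two properties of it given in Lemmas \ref{diss} and \ref{down}.

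\section{Preliminary Results}\label{sec:prelim}

In this section the data $(u,y)$ are arbitrary measurable, locally bounded functions. They need not come from a trajectory. The first lemma shows that the term $\Pi$ absorbs the nonlinearity.

\begin{lemma}\label{diss}
Let $(S,\zeta,r)$ be a solution of \eqref{obs}, and let $\xi$ be any locally absolutely continuous function with values in $\R^n$. Define
\begin{gather*}
U:=\xi'S\xi-2\zeta'\xi+r,\qquad d:=\dot\xi-A\xi-f(t,\xi,u),\qquad w:=y-\xi_1,\\
\kappa:=n\bigl(\ell(t+|u|+|\xi|)^2-\ell(0)^2\bigr).
\end{gather*}
Then $U\ge0$ and
\begin{equation}\label{Udot}
\dot U\le(1+\kappa-\lambda_0)U+d'Sd+\gamma w^2 .
\end{equation}
Moreover, wherever $S>0$,
\begin{equation}\label{err}
|\hat x-\xi|^2\le U\,\tr S^{-1}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Put $v:=S\xi-\zeta$ and $g:=f(t,\xi,u)-f(t,\hat x,u)$. From \eqref{obs},
\[
\xi'\dot S\xi-2\dot\zeta'\xi+\dot r=-\lambda U-v'\Pi v-2v'\bigl(A\xi+f(t,\hat x,u)\bigr)+\gamma w^2 .
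\]
Adding $2v'\dot\xi$ gives
\begin{equation}\label{Uid}
\dot U=-\lambda U-v'\Pi v+2v'g+2v'd+\gamma w^2 .
\end{equation}
At the origin $U=0$ and $v=0$, so \eqref{Udot} holds there. On $\Z_+$, put $e:=\xi-\hat x$ and $P:=S^{-1}$. Then $v=Se$ and $U=e'Se+q\ge e'Se$. The Cauchy--Schwarz inequality gives $e_j^2\le P_{jj}\,e'Se\le P_{jj}U$, and summing over $j$ proves \eqref{err}.

Let $L:=\ell(t+|u|+\max\{|\xi|,|\hat x|\})$. By \eqref{lip} and \eqref{Pi},
\[
g_i^2\le L^2\sum_{j\le i}e_j^2\le L^2\pi_iU .
\]
Consequently
\[
2v'g\le\sum_{i=1}^n\Bigl(\pi_iv_i^2+\frac{g_i^2}{\pi_i}\Bigr)\le v'\Pi v+nL^2U .
\]
Also $2v'd\le e'Se+d'Sd\le U+d'Sd$. Finally, $nL^2-\lambda\le\kappa-\lambda_0$ by \eqref{lam}. Substituting these three bounds in \eqref{Uid} gives \eqref{Udot}.
\end{IEEEproof}

For the rest of the section we study \eqref{obsS} by itself, with $a$ and $\lambda\ge0$ prescribed measurable, locally bounded functions of time. Taking traces in \eqref{obsS} and \eqref{covP}, and using $\tr\Pi(P)\le n\tr P$, we obtain
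\begin{subequations}\label{tr}
\begin{align}
\tfrac{d}{dt}\tr S&\le(2|A|-\lambda)\tr S+\gamma,\label{trS}\\
\tfrac{d}{dt}\tr P&\le(2|A|+\lambda+n)\tr P.\label{trP}
\end{align}
\end{subequations}
The first holds also at $S=0$, and the second holds where $S>0$. Hence a solution that is positive definite at some time exists, and remains positive definite, at all later times.

The next lemma bounds $P$ \textit{independently of its initial value}. Its proof is in the Appendix.

\begin{lemma}\label{down}
Let $\bar a\in\R^{n-1}$ have nonzero entries, and let $B\ge|\bar a|$. There is $\eta>0$, and for each $\Lambda>0$ there is $C>0$, with the following property. Suppose that $0<h\le1$, that $|a|\le B$ and $0\le\lambda\le\Lambda$ on $[\bar t,\bar t+h]$, and that
\begin{equation}\label{leb}
\int_{\bar t}^{\bar t+s}|a(t)-\bar a|\,dt\le\eta s\qquad\text{for all }s\in(0,h].
\end{equation}
Then every positive definite solution of \eqref{covP} on $[\bar t,\bar t+h]$ satisfies $\tr P(\bar t+h)\le Ch^{1-2n}$.
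\end{lemma}

We shall use twice the following elementary fact.

\noindent\textbf{Fact.} A function which is continuous on $[\alpha,\beta]$, locally absolutely continuous on $(\alpha,\beta]$, and has derivative at most $C$, is absolutely continuous on $[\alpha,\beta]$. Indeed, the difference between $C$ and the derivative is nonnegative with bounded integrals, so it is integrable.

\begin{lemma}\label{entr}
Equation \eqref{obsS} with $S(t_0)=0$ has a solution on $[t_0,T)$ whose values are zero or positive definite. Every such solution, on any interval $[t_0,T')$, vanishes for $t\le t^*$ and is positive definite for $t>t^*$.
\end{lemma}

\begin{IEEEproof}
Let $S$ be such a solution. By \eqref{trS} and Gronwall's inequality, $S=0$ for $t\le t^*$. The derivative of $S$ vanishes almost everywhere on the set $\{S=0\}$, while \eqref{obsS} gives $\dot S=\gamma cc'$ there. Thus $\gamma=0$ almost everywhere on this set. By \eqref{tstar}, there are therefore times arbitrarily close to $t^*$ at which $S>0$. By \eqref{trP}, $S>0$ for all $t>t^*$.

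We turn to existence. If $t^*=T$, then $S\equiv0$ is a solution. Otherwise, let $S_k$ be the solution on $[t^*,T)$ with $S_k(t^*)=I/k$. Fix $t^*<t_1<t_2<T$. The set $\{\gamma>0\}\cap(t^*,t_1)$ has positive measure, so it contains a Lebesgue point $\bar t$ of $a$. With $\bar a:=a(\bar t)$, condition \eqref{leb} holds for some $h<t_1-\bar t$. Lemma \ref{down} and \eqref{trP} then bound $S_k^{-1}$ on $[t_1,t_2]$, uniformly in $k$, and \eqref{trS} bounds $S_k$. Hence $\dot S_k$ is uniformly bounded on $[t_1,t_2]$. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence converges locally uniformly on $(t^*,T)$ to a positive definite solution $S$.

Passing to the limit in the integrated form of \eqref{trS} gives $\tr S(t)\le C\int_{t^*}^t\gamma$ near $t^*$. So $S$ extends continuously by zero to $[t_0,t^*]$, where it satisfies \eqref{obsS} because $\gamma=0$ almost everywhere. For each constant vector $\xi$, the derivative of $\xi'S\xi$ is at most $(2|A||S|+\gamma)|\xi|^2$. By the Fact, $S$ is absolutely continuous near $t^*$.
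\end{IEEEproof}

\section{Proof of Proposition \ref{main}}\label{sec:proof}

\begin{IEEEproof}[Proof of Proposition \ref{main}]
\textbf{Existence.} Let $S$ be given by Lemma \ref{entr} for the locally bounded function $\lambda(t):=\lambda_0+n\ell(t+|u(t)|+|x(t)|)^2$. Put $\zeta:=Sx$ and $r:=x'Sx$. The triple $(S,\zeta,r)$ is locally absolutely continuous and takes values in $\Z$. For $t\le t^*$ it is zero, and so is the right-hand side of \eqref{obs}, almost everywhere. For $t>t^*$ we have $\hat x=x$ and $q=0$. Hence \eqref{lam} agrees with the chosen $\lambda$, and all three equations \eqref{cov} hold. This proves (i).

\noindent\textbf{Establishment of \eqref{exact}.} Let $(S,\zeta,r)$ be any solution from the origin. Apply Lemma \ref{diss} with $\xi=x$. Then $d=0$, $w=0$ and $U(t_0)=0$. The function $\kappa$ is locally bounded, since it depends on the trajectory and not on the estimate. Gronwall's inequality gives $U\equiv0$. By \eqref{err}, $\hat x=x$ wherever $S>0$, and by definition $\hat x=0$ elsewhere. Therefore $\lambda$ is locally bounded along the solution, and Lemma \ref{entr} applies to $S$. It shows that $S=0$ for $t\le t^*$ and $S>0$ for $t>t^*$. This proves (ii).
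\end{IEEEproof}

\section{Proofs of Propositions \ref{robust} and \ref{sharp}}\label{sec:rest}

\begin{IEEEproof}[Proof of Proposition \ref{robust}]
In (i) and (ii), a superscript $0$ marks the quantities computed from the noise-free output. We take $\varepsilon\le1$, and all constants are independent of $\varepsilon$ and $w$. On $[t_0,t_2]$ the signals $|a|$ and $|a^0|$ have a common bound $B$. The quantities $|a-a^0|$, $|\gamma-\gamma^0|$ and $|d|=|(A^0-A)x|$ are $O(\varepsilon)$. By \eqref{trS}, $S$ is bounded. Apply Lemma \ref{diss} with $\xi=x$. The initial value of $U$ is at most $\varepsilon^2\max_{[t_0,t_2]}|x|^2$. Hence there is $C_1>0$ such that $U\le C_1\varepsilon^2$ for as long as the solution exists in $[t_0,t_2]$. Thus, wherever $S>0$,
\begin{equation}\label{eP}
|\hat x-x|^2\le C_1\varepsilon^2\tr P .
\end{equation}

\noindent\textbf{(i)} Put $\rho:=\sqrt{3nC_1}$. As long as $|\hat x-x|\le\rho$, we have $\lambda\le\Lambda$ for a constant $\Lambda$. Choose $t_3\in(t^*,t_1)$ such that $\exp\bigl((2B+\Lambda+n)(t_3-t^*)\bigr)\le2$. Choose a Lebesgue point $\bar t\in(t^*,t_3)$ of $a^0$ with $\gamma^0(\bar t)>0$, and put $\bar a:=a^0(\bar t)$. Choose $h<\min\{1,t_3-\bar t\}$ such that $a^0$ satisfies \eqref{leb} with $\eta/2$ in place of $\eta$. For small $\varepsilon$, the signal $a$ then satisfies \eqref{leb}. Also, for small $\varepsilon$,
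\[
\int_{t_0}^{t^*}\gamma=O(\varepsilon)<\sqrt\varepsilon<\int_{t_0}^{\bar t}\gamma ,
\]
because $\int_{t_0}^{\bar t}\gamma^0>0$. Hence $t^*<s<\bar t$.

We have $\tr P(s)=n\varepsilon^{-2}$, so $|\hat x(s)-x(s)|<\rho$ by \eqref{eP}. Follow the solution for as long as $|\hat x-x|\le\rho$. On $[s,t_3]$, \eqref{trP} gives $\tr P\le2n\varepsilon^{-2}$, so $|\hat x-x|^2\le2nC_1<\rho^2$. On $[t_3,t_2]$, Lemma \ref{down} and \eqref{trP} give $\tr P\le C_2$ for a constant $C_2$. There $|\hat x-x|^2\le C_1C_2\varepsilon^2$, which is less than $\rho^2$ for small $\varepsilon$. The error therefore never reaches $\rho$. Since $S$, $P$, $\hat x$ and $q$ remain bounded, the solution exists up to $t_2$, and \eqref{noise} holds. It is unique because \eqref{cov} is locally Lipschitz.

\noindent\textbf{(ii)} Now $\lambda$ is constant. Choose $\bar t$ and $h$ as above, with any $t_3\in(t^*,t_1)$. For small $\varepsilon$ we have $\int_{t_0}^{\bar t}\gamma>0$, so $S(\bar t)>0$ by Lemma \ref{entr}. Lemma \ref{down}, \eqref{trP} and \eqref{eP} give \eqref{noise}.

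It remains to prove existence for arbitrary data, and here $t^*$ is computed from those data. If $t^*=T$, the origin is a solution. Otherwise take $S$ from Lemma \ref{entr}, and let $s_k\downarrow t^*$. Solve \eqref{obsz} and \eqref{obsr} with this $S$ and with $\zeta_k(s_k)=0$, $r_k(s_k)=0$. By \eqref{cov} and the linear growth of $f$, the solution exists on $[s_k,T)$. Lemma \ref{diss} with $\xi=0$ gives
\[
\hat x_k'S\hat x_k\le r_k(t)\le C(t-t^*)
\]
on compact subintervals of $[t^*,T)$, uniformly in $k$. So the pairs $(\zeta_k,r_k)$ and their derivatives are locally bounded on $(t^*,T)$, and a subsequence converges to a solution there. As $t\downarrow t^*$, we have $r\to0$ and $|\zeta|^2\le r\tr S\to0$. Extend this solution by zero to $[t_0,t^*]$. For each constant vector $\xi$, \eqref{Udot} and the Fact show that $\xi'S\xi-2\zeta'\xi+r$ is absolutely continuous near $t^*$. Hence so are $r$ and $\zeta$.

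\noindent\textbf{(iii)} By \eqref{trS}, $\tr S\le\max\{\tr S(t_0),\sup\gamma\}$. Since $\kappa=0$, \eqref{Udot} with $\xi=x$ gives
\[
\dot U\le-U+C(|d|^2+w^2).
\]
By \eqref{err}, it suffices to bound $\tr P(t)$ for $t\ge t_0+\tau+2$. Cover the compact set $\{|a|\le B,\ \gamma\ge\mu\}$ by finitely many balls with centers $\bar a^j$ in this set and radii $\eta_j/2$, where $\eta_j$ is given by Lemma \ref{down}. Choose $h\le1$ so that $a$ varies by at most $\min_j\eta_j/2$ on intervals of length $h$. There is $\bar t\in[t-\tau-1,t-1]$ with $\gamma(\bar t)\ge\mu$. Then $S(\bar t)>0$ by Lemma \ref{entr} or by \eqref{trP}, and \eqref{leb} holds with one of the $\bar a^j$. Lemma \ref{down} and \eqref{trP} bound $\tr P(t)$ uniformly.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{sharp}]
\textbf{(i)(a)} It suffices, on each piece $[\alpha,\beta]$, to join a given one of the vectors $\pm c_n$ to one of the vectors $\pm c_n$ by a solution with $x_1\equiv0$, using a matrix $Q$ supported in the interior. Some coefficient vanishes identically on $(\alpha,\beta)$. Let $k$ be the largest such index.

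Let $x^-$ solve $\dot x=Ax$ with the given value at $\alpha$, and let $x^+$ solve it with $x^+(\beta)=\pm c_n$. The first $k$ components of both vanish. Their components of index $k+1$ are constant or are iterated integrals of functions of constant sign, so they have no zero in $(\alpha,\beta)$. Choose the sign of $x^+(\beta)$ so that $x^+_{k+1}$ and $x^-_{k+1}$ have the same sign. Let $\chi:[\alpha,\beta]\to[0,1]$ be smooth, equal to $0$ near $\alpha$ and to $1$ near $\beta$. Put
\[
x:=(1-\chi)x^-+\chi x^+,\qquad Q:=\frac{\dot\chi}{x_{k+1}}\,(x^+-x^-)\,c_{k+1}' ,
\]
with $Q:=0$ where $\dot\chi=0$. Then $Q$ is continuous and lower triangular, $\dot x=(A+Q)x$, and $x_1\equiv0$.

\noindent\textbf{(i)(b)} Let $V_i$ be the open set of times in $(t_0,t_1)$ at which $a_i\cdots a_{n-1}\ne0$, and let $V_n:=(t_0,t_1)$. Put $x_n:=1$. Suppose that $x_{i+1}$ is continuous and vanishes on $(t_0,t_1)\setminus V_{i+1}$. Then $a_ix_{i+1}$ vanishes on $(t_0,t_1)\setminus V_i$. On each component of $V_i$, choose $\sigma_i$ with one sign change so that $\sigma_ia_ix_{i+1}$ has zero integral over the component. This is possible by the intermediate value theorem. Put $\sigma_i:=1$ elsewhere. Then $x_i(t):=\int_{t_0}^t\sigma_ia_ix_{i+1}$ vanishes outside $V_i$. Since $V_1$ is empty, descending induction ends with $x_1\equiv0$.

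\noindent\textbf{(ii)} Let $\psi\ge0$ be smooth, supported in $(0,1)$, with integral one. On $[0,4]$ take
\[
u_1=\psi(t)+\psi(t-3),\qquad u_2=\psi(t-1),\qquad u_3=v(t),
\]
where $v$ is any smooth function supported in $(2,3)$. On $[\nu,\nu+1]$, for $\nu\ge4$, take
\[
u_1=\psi(2(t-\nu)-1),\qquad u_2=\dot\psi(2(t-\nu)),\qquad u_3=0 .
\]
The output on $[0,1]$ determines $x_1(0)$ and $x_2(0)$. The output on $[3,4]$ determines $x_2(0)+x_3(0)$. So $x(0)$ is determined.

Let $x(0)=(0,0,\theta)$. Then $y=0$ on $[0,3]$, so the estimator state $z(3)\in\R^N$ depends only on $v$. Restrict $v$ to a space of dimension $N+1$. By invariance of domain, the continuous map $v\mapsto z(3)$ is not injective, so there are $v\ne\tilde v$ with the same $z(3)$. The cosine transform
\[
\delta(\theta):=\int_2^3\bigl(v(t)-\tilde v(t)\bigr)\cos(t\theta)\,dt
\]
is entire and not identically zero. Choose $\theta\in[1,2]$ with $\delta(\theta)\ne0$, and consider the two trajectories from $(0,0,\theta)$ with inputs $v$ and $\tilde v$.

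For $t\ge3$, their third components are constant and differ by $\delta(\theta)$. Each later pulse of $u_2$ has zero integral, so both trajectories have $x_2=\theta$ whenever $t\ge3$ and $u_1\ne0$. Their data therefore agree for $t\ge3$, and so do their estimates. The error cannot tend to zero for both.

\noindent\textbf{(iii)} Suppose that $O$ is such an open set. Let $\U$ be the set of all $C^1$ inputs with $|u|\le1$, with the topology of $C^1$ convergence on compact intervals. It is completely metrizable, and $\U_0$ is a countable intersection of dense open subsets. By continuous dependence, the sets
\[
E_m:=\{(x(0),z(0),u)\in O\times\U:\ |\hat x_2(t)-x_2(t)|\le1\text{ for all }t\ge m\}
\]
are closed in $O\times\U$. They cover the residual set $O\times\U_0$. By Baire's theorem, some $E_m$ contains a nonempty open product $O'\times\U'$. The set $\U'$ contains an input $u$ which vanishes for $t\ge m'$, for some $m'\ge m$.

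For this input, the map $(x(0),z(0))\mapsto(x(m'),z(m'))$ is continuous and injective, hence open. So the image of $O'$ contains two points that differ only in the coordinate $x_2$. After time $m'$ they produce the same output and the same estimate, while the difference of their second components grows like $e^t$. This contradicts the definition of $E_m$.
\end{IEEEproof}

\section{Conclusions}
One instant at which all the coupling coefficients are nonzero suffices for exact, global and delay-free reconstruction of the state of \eqref{sys} by a finite-dimensional observer. The condition is necessary in the senses of Proposition \ref{sharp}(i), although a particular system may be observable without it. The price of this generality is a prescribed initial state, at which the vector field is singular. Proposition \ref{sharp}(iii) shows that a regular observer cannot do without a special initialization. We have not decided whether, with such an initialization, the vector field can always be made locally Lipschitz.

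\renewcommand{\theequation}{A.\arabic{equation}}
\appendix
\setcounter{equation}{0}
\begin{IEEEproof}[Proof of Lemma \ref{down}]
We may assume $\bar t=0$. Let $\bar A$ and $\bar\gamma>0$ correspond to $\bar a$. For $0<t\le h$ put
\[
D:=\diag\{1,t,\ldots,t^{n-1}\},\qquad J:=\diag\{0,1,\ldots,n-1\},\qquad Y:=DPD .
\]
Then $\dot D=JD/t$, $DAD^{-1}=A/t$ and $Dc=c$. Since $t\le1$, the $i$th diagonal entry of $D\Pi(P)D$ satisfies
\[
t^{2(i-1)}\sum_{j\le i}P_{jj}\le\sum_{j\le i}Y_{jj}\le\tr Y .
\]
This is where the triangular form of \eqref{Pi} is used. Hence \eqref{covP} gives the matrix inequality
\begin{equation}\label{Y}
\dot Y\le\frac1t\bigl[(A+J)Y+Y(A+J)'\bigr]+\lambda Y+(\tr Y)I-\gamma Ycc'Y .
\end{equation}

The superdiagonal entries of the bidiagonal matrix $\bar A+J$ are nonzero, so it has no eigenvector with vanishing first component. Thus $(\bar A+J,c')$ is an observable pair. Choose $k\in\R^n$ so that all eigenvalues of $M:=\bar A+J-kc'$ equal $-2$, and choose $H>0$ with $HM+M'H\le-3H$. The matrix $\bigl(Yc-k/(\bar\gamma t)\bigr)\bigl(Yc-k/(\bar\gamma t)\bigr)'$ is positive semidefinite, so
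\[
-Ycc'Y\le-\frac{kc'Y+Yck'}{\bar\gamma t}+\frac{kk'}{\bar\gamma^2t^2}.
\]
Put $E:=A-\bar A-(\gamma/\bar\gamma-1)kc'$. Then \eqref{Y} gives
\[
\dot Y\le\frac1t\bigl[(M+E)Y+Y(M+E)'\bigr]+\lambda Y+(\tr Y)I+\frac{\gamma\,kk'}{\bar\gamma^2t^2}.
\]
Since $\gamma$ is a polynomial in $a$, the norm $|E|$ is at most a constant times $|a-\bar a|$ when $|a|\le B$. The function $\phi:=\tr(HY)$ is comparable to $\tr Y$, and we obtain
\begin{equation}\label{phi}
\dot\phi\le\Bigl(\frac{-3+C_1|a-\bar a|}{t}+C_2\Bigr)\phi+\frac{C_3}{t^2}.
\end{equation}
Here $C_1,C_3>0$ depend only on $\bar a$ and $B$, and $C_2>0$ depends also on $\Lambda$.

Take $\eta:=1/C_1$. Integration by parts and \eqref{leb} give
\[
\int_s^h\frac{|a(t)-\bar a|}{t}\,dt\le\eta\Bigl(1+\log\frac hs\Bigr),\qquad0<s\le h .
\]
So the exponential of the integral over $[s,h]$ of the coefficient of $\phi$ in \eqref{phi} is at most $e^{1+C_2}(s/h)^2$. Therefore
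\[
\phi(h)\le e^{1+C_2}\Bigl(\frac{s^2}{h^2}\phi(s)+\int_s^h\frac{t^2}{h^2}\,\frac{C_3}{t^2}\,dt\Bigr)\le e^{1+C_2}\Bigl(\frac{s^2}{h^2}\phi(s)+\frac{C_3}{h}\Bigr).
\]
Since $P$ is continuous at $0$, $\phi(s)$ stays bounded as $s\to0$. Hence $\phi(h)\le e^{1+C_2}C_3/h$, whatever the value of $P(0)$. The lemma follows from $\tr P(h)\le h^{2-2n}\tr Y(h)$.
\end{IEEEproof}

\end{document}
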